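\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\Nm{\mathrm{N}}
\newcommand\ord{\mathrm{ord}}
\newcommand\ind{\mathrm{ind}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Li{\mathrm{Li}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Comparative order theory in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\ord_\p(\cdot)$ denote multiplicative order modulo a prime $\p$ of a number field $K$. For $K=\Q$, Konyagin and Pollack gave a sufficient condition for there to be infinitely many $\p$ modulo which $\alpha$ is a nonsquare and $\beta$ is an even power of $\alpha$. They also conjectured a necessary and sufficient condition. We prove that their conjecture holds in every number field, for all $\beta$ and all $\alpha$ outside a group of rank at most $168$. With a similar exceptional group, we determine when $\ord_\p(\alpha)>\ord_\p(\beta)$ infinitely often, and we show that for independent $\alpha,\beta$ the ratio of the orders infinitely often exceeds a fixed power of $\Nm\p$. A number with $169$ independent conjugates is never exceptional in a Galois field, and as the number of independent conjugates grows, our density bounds close in on the predicted density. The analytic input is the recent zero-free half-plane for Dedekind zeta functions.
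\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field. If $\p$ is a prime of $K$ and $\gamma\in K$ is a unit at $\p$, let $\ord_\p(\gamma)$ be the order of $\gamma$ in the multiplicative group of the residue field. Throughout, the letters $\alpha,\beta$ (with or without subscripts) denote nonzero algebraic numbers that are not roots of unity. Our subject is the relative size of $\ord_\p(\alpha)$ and $\ord_\p(\beta)$ as $\p$ varies. Densities are natural densities, with primes ordered by their norm $\Nm\p$. ``Independent'' means multiplicatively independent, and the \textsf{rank} of a multiplicative group is the largest size of an independent subset.

Over $\Q$, Schinzel and W\'ojcik \cite{SW} proved that the two orders agree infinitely often. Following Just and Pollack \cite{JP}, call $\alpha,\beta$ \textsf{order-dominant} if $\ord_\p(\alpha)>\ord_\p(\beta)$ for infinitely many $\p$. This fails when $\alpha$ is a power of $\beta$. For $K=\Q$, GRH implies that there is no other obstruction; see J\"arviniemi \cite{J} and \cite{JP}.

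Call an odd prime $\p$ \textsf{special} for $\alpha,\beta$ if both numbers are units at $\p$, and
\[ \leg{\alpha}{\p}=-1, \qquad \beta\equiv\alpha^{2k}\pmod{\p}\quad\text{for some integer $k$}. \]
For such $\p$, the ratio $\ord_\p(\alpha)/\ord_\p(\beta)$ is an even integer. The pair $\alpha,\beta$ is \textsf{special} if it has infinitely many special primes. The main theorem of Konyagin and Pollack \cite{KP} says that a rational pair is special once it has a single special prime $q$ satisfying a further $q$-adic condition. They deduce that all but $O(N^{3/2}\log N)$ integer pairs with $1<|\alpha|,|\beta|\le N$ are special. They conjecture that a rational pair is special whenever neither $\alpha$ nor $\alpha\beta$ is a square. That condition is plainly necessary, in any $K$.

More recently, OpenAI \cite{OA1} proved the infinitude assertion in Artin's primitive root conjecture for every admissible integer base; see \cite{OA2} for primes in a fixed progression. A prime is special if $\alpha$ is a primitive root and $\beta$ is a square. So for $K=\Q$ that work bears directly on our problem, and it involves no exceptional set. It rests on constructing primes $p$ in a congruence class with $p-1$ of prescribed shape. But splitting in a general number field is not a congruence condition on $p$, and neither is having $\beta$ as a higher power residue. We take a different route, which applies to every $K$.

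\begin{thm}\label{thm:special} For every number field $K$, there is a subgroup $E_K\subseteq K^\times$ of rank at most $168$ with the following property. Let $\alpha\in K^\times\setminus E_K$ and $\beta\in K^\times$. Then $\alpha,\beta$ is special if and only if neither $\alpha$ nor $\alpha\beta$ is a square in $K$. In that case, the special primes have positive upper density.
\end{thm}

Only $O_K((\log N)^{168})$ elements of $E_K$ have height at most $N$. For instance, the count of non-special integer pairs mentioned above is $2N^{3/2}+O(N(\log N)^{168})$.

For order-dominance, one exceptional group serves for all fields at once, $\alpha$ may be a square, and the two orders can be pushed far apart. Put $c=10^{-7}$.

\begin{thm}\label{thm:dominant} There is a subgroup $E\subseteq\overline{\Q}^\times$ of rank at most $168$ with the following property. Let $K$ be any number field, $\alpha\in K^\times\setminus E$, and $\beta\in K^\times$. Then $\alpha,\beta$ is order-dominant if and only if $\alpha$ is not a power of $\beta$. If $\alpha,\beta$ are independent, then for infinitely many $\p$ the ratio $\ord_\p(\alpha)/\ord_\p(\beta)$ is an integer exceeding $(\Nm\p)^c$.
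\end{thm}

Galois symmetry turns these results into statements about explicit numbers. Let $r(\alpha)$ be the rank of the group generated by the conjugates of $\alpha$ over $\Q$.

\begin{thm}\label{thm:explicit} Let $\alpha,\beta\in K^\times$, and suppose that $r(\alpha)\ge169$.
\begin{enumerate}
\item[(i)] If neither $\alpha$ nor $\alpha\beta$ is a square in the normal closure of $K$, then the special primes have positive lower density.
\item[(ii)] If $\alpha$ is not a power of $\beta$, then the primes with $\ord_\p(\alpha)>\ord_\p(\beta)$ have positive lower density.
\item[(iii)] Let $\alpha,\beta$ be independent. For large $x$, uniformly for $1\le R\le x^c$, there are $\gg x/(R^{86}\log x)$ primes with $\Nm\p\le x$ for which $\ord_\p(\alpha)/\ord_\p(\beta)$ is an integer exceeding $R$.
\end{enumerate}
\end{thm}

The hypothesis holds for $\alpha=2-\zeta_\ell$ with $\ell\ge173$ prime, since the conjugates are pairwise coprime nonunits. It also holds if $\alpha$ has degree $d\ge170$ and Galois group $S_d$, and no nontrivial power of $\alpha$ is rational. In that case $r(\alpha)\ge d-1$, because the standard representation of $S_d$ is irreducible.

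One can do better than a positive proportion. For $z\ge2$, let $\mathcal S_z$ be the set of $\p$ with $\leg{\alpha}{\p}=-1$, $\leg{\beta}{\p}=1$, and $v_\ell(\ord_\p(\beta))\le v_\ell(\ord_\p(\alpha))$ for all odd primes $\ell\le z$. Each $\mathcal S_z$ has a density (see \S\ref{sec:density}), and these densities decrease to a limit $\delta(\alpha,\beta)$. The special primes have upper density at most $\delta(\alpha,\beta)$, and Artin's heuristic predicts that this is their density (compare \cite{Ho,Le}).

\begin{thm}\label{thm:density} Let $K$ be a number field.
\begin{enumerate}
\item[(i)] If $K/\Q$ is Galois, then for all $\alpha,\beta\in K^\times$ the special primes have lower density at least $\delta(\alpha,\beta)-42/r(\alpha)$.
\item[(ii)] For each $\epsilon>0$, there is a subgroup of $K^\times$ of rank at most $42/\epsilon$ such that, for all $\alpha$ outside it and all $\beta$, the special primes have upper density at least $\delta(\alpha,\beta)-\epsilon$.
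\end{enumerate}
\end{thm}

These four theorems rely on a zero-free half-plane from a recent preprint of Liu \cite{Liu}, stated below as Proposition \ref{prop:liu}. We use it in Hooley's method \cite{Ho}, as a half-plane of this kind is used in \cite{OA1}. The device of playing several independent bases against one another is due to Gupta and Murty \cite{GM}. It was sharpened by Heath-Brown \cite{HB} and carried over to certain number fields by Narkiewicz \cite{Na}.

Presumably no exceptional groups are needed and the density is always $\delta(\alpha,\beta)$. We prove neither statement, and we cannot identify $E_K$ or $E$. The obstacle is that, for a single $\alpha$, we cannot exclude prime factors of $(\Nm\p-1)/\ord_\p(\alpha)$ lying roughly between $(\Nm\p)^{1/8}$ and $(\Nm\p)^{1/2}$. To test an individual pair with $r(\alpha)$ small, one can use the following extension of the criterion of \cite{KP}. It does not depend on \cite{Liu}, and for $K=\Q$ it is their Theorem 1.1.

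\begin{thm}\label{thm:criterion} Let $\alpha,\beta\in K^\times$, and let $q$ be an odd prime unramified in $K$. Suppose that exactly one prime $\q$ above $q$ is special for $\alpha,\beta$, and that $\beta$ lies in the $\q$-adic closure of $\langle\alpha^2\rangle$. Then $\alpha,\beta$ is special.
\end{thm}

\section{Preliminaries}
We ignore the finitely many primes at which the numbers under discussion fail to be units. Implied constants may depend on $K$ and on those numbers. The letter $\ell$ denotes a rational prime, and $\mu$ is the group of all roots of unity. Put
\[ \ind_\p(\gamma)=(\Nm\p-1)/\ord_\p(\gamma). \]
For $\p\nmid\ell$, we have $\ell\mid\ind_\p(\gamma)$ exactly when $\p$ splits completely in $K(\zeta_\ell,\gamma^{1/\ell})$.

The next statement is contained in the main theorem of \cite{Liu}, where the boundary is $0.874886\ldots$. That paper builds on \cite{OA0,OA1} and on work of Cureton and Thorner.

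\begin{prop}\label{prop:liu} Let $\theta=0.8749$. For every number field $M$, the Dedekind zeta function $\zeta_M(s)$ has no zeros with $\Re s>\theta$.
\end{prop}

\begin{lem}\label{lem:cheb} Let $x\ge3$, let $M/K$ be Galois with group $G$, and let $C$ be a conjugacy class of $G$. Suppose that $\#G\le x^{1/2}$ and that the product of the rational primes ramifying in $M$ is at most $x$. Then the number of $\p$ with $\Nm\p\le x$ and Frobenius class $C$ is
\[ \frac{\#C}{\#G}\Li(x)+O_K(\#C\cdot x^\theta\log x). \]
\end{lem}

\begin{proof} Let $d_M$ be the absolute value of the discriminant of $M$. Hensel's estimate (see \cite[\S1]{Se}) gives $\log d_M\ll\#G\log x$. Under GRH, Lagarias and Odlyzko \cite[Theorem 1.1]{LO} bound the error by
\[ O\left(\frac{\#C}{\#G}x^{1/2}\log\big(d_Mx^{[M:\Q]}\big)+\log d_M\right). \]
Their explicit formula \cite[Theorem 7.1]{LO} is unconditional. GRH enters only through the inequalities $|x^\rho|\le x^{1/2}$ and $|\rho|\ge1/2$ for the nontrivial zeros $\rho$ of $\zeta_M$. Proposition \ref{prop:liu} and the functional equation give instead $|x^\rho|\le x^\theta$ and $|\rho|\ge1-\theta$. So the same bound holds with $x^\theta$ in place of $x^{1/2}$.
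\end{proof}

Let $\Gamma\subseteq K^\times$ be finitely generated, and let $\eta_1,\dots,\eta_t$ be a basis of $\Gamma$ modulo torsion. Fix compatible systems of roots $\zeta_m$ and $\eta_j^{1/m}$. An element of $\Gal(\overline K/K)$ acts by $\eta_j^{1/m}\mapsto\zeta_m^{u_j}\eta_j^{1/m}$ and $\zeta_m\mapsto\zeta_m^a$, and so determines
\[ (u,a)\in\widehat\Z^t\rtimes\widehat\Z^\times=\prod_\ell A_\ell,\qquad\text{where } A_\ell=\Z_\ell^t\rtimes\Z_\ell^\times. \]
Let $\mathcal G$ be the image of $\Gal(\overline K/K)$. We recall a standard result of Kummer theory (see, for example, \cite{PS}).

\begin{prop}\label{prop:kummer} The group $\mathcal G$ is open in $\prod_\ell A_\ell$. Equivalently,
\[ [K(\zeta_m,\eta_1^{1/m},\dots,\eta_t^{1/m}):K]\gg\varphi(m)m^t. \]
\end{prop}

For a finite set $S$ of rational primes, let $K^{S}$ be the field generated over $K$ by all $\ell^k$th roots of elements of $\Gamma$, for $\ell\in S$ and $k\ge1$. By an \textsf{$S$-class} we mean, up to finitely many exceptions, the set of primes with a given Frobenius class in a finite Galois subextension of $K^S/K$. Part (i) of the next lemma is a variant of known results on prescribing orders; compare \cite{Pe}.

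\begin{lem}\label{lem:prescribe} Let $f\colon\Gamma\to\mu$ be a homomorphism that is injective on the torsion of $\Gamma$, and let $S$ be a finite set of primes.
\begin{enumerate}
\item[(i)] There is an $S$-class on which, for all $\gamma\in\Gamma$ and $\ell\in S$, the number $\ord_\p(\gamma)$ has the same $\ell$-adic valuation as the order of $f(\gamma)$.
\item[(ii)] Suppose $2\in S$, and let $\chi\colon\Gamma\to\{\pm1\}$ be a character trivial on $\Gamma\cap(K^\times)^2$. There is an $S$-class on which $\leg{\gamma}{\p}=\chi(\gamma)$ for all $\gamma\in\Gamma$, and on which no odd $\ell\in S$ divides $\ord_\p(\gamma)$ for any $\gamma\in\ker f$.
\end{enumerate}
\end{lem}

\begin{proof} After composing with an automorphism of $\mu$, we may assume that $f$ is the identity on torsion. Let $f_\ell(\gamma)$ be the $\ell$-primary component of $f(\gamma)$. For $\ell\in S$ and large $k$, put
\[ g_\ell=(u,1+\ell^k)\in A_\ell,\qquad\text{where }\zeta_{\ell^k}^{u_j}=f_\ell(\eta_j). \]
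As $k\to\infty$, we have $g_\ell\to1$. By Proposition \ref{prop:kummer}, we can fix $k$ so that each $g_\ell$, extended by the identity in the other components, belongs to $\mathcal G$.

Suppose that the Frobenius of a prime $\mathfrak P\mid\p$ acts as $g_\ell$ on $K(\zeta_{\ell^{2k}},\Gamma^{1/\ell^k})$. Then $\Nm\p=1+\ell^ke$ with $e\equiv1\pmod{\ell^k}$. So raising to the $e$th power projects the multiplicative group mod $\p$ onto its Sylow $\ell$-subgroup. Also,
\[ \eta_j^e=(\eta_j^{1/\ell^k})^{\Nm\p-1}\equiv f_\ell(\eta_j)\pmod{\mathfrak P}. \]
Thus the $\ell$-primary component of $\gamma\bmod\p$ is $f_\ell(\gamma)\bmod\mathfrak P$ when $\gamma=\eta_j$. The same holds for torsion $\gamma$, and hence for all $\gamma\in\Gamma$. The class of $\prod_{\ell\in S}g_\ell$, in the compositum of these fields, gives (i).

For (ii), Kummer theory supplies $h\in\mathcal G$ with $h\sqrt\gamma=\chi(\gamma)\sqrt\gamma$ for all $\gamma\in\Gamma$. Replace $h$ by its pro-$2$ part in the procyclic group it generates. This does not change the action on square roots. Let $\ell\in S$ be odd. If $h$ moves $\zeta_\ell$, then $\ell\nmid\Nm\p-1$ on the class of $h$, and nothing more is needed at $\ell$. Otherwise, the $\ell$-component of $h$ lies in the pro-$\ell$ group $\Z_\ell^t\rtimes(1+\ell\Z_\ell)$, and so is trivial. Multiplying $h$ by $g_\ell$ for each $\ell$ of this second kind gives the desired class.
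\end{proof}

Our last lemma goes back to Matthews \cite{Ma}.

\begin{lem}\label{lem:matthews} Let $\gamma_1,\dots,\gamma_t\in K^\times$ be independent, and let $Y\ge1$. There are $O(Y^{1+1/t})$ primes modulo which the $\gamma_i$ generate a group of order at most $Y$.
\end{lem}

\begin{proof} By the pigeonhole principle, such a prime divides some $\gamma_1^{e_1}\cdots\gamma_t^{e_t}-1$ with $0<\max|e_i|\le Y^{1/t}$. There are $O(Y)$ of these numbers. Each is nonzero and has logarithmic height $O(Y^{1/t})$, so it is divisible by $O(Y^{1/t})$ primes.
\end{proof}

\section{Proof of Theorem \ref{thm:special}}
We first describe the plan. To make $\p$ special, it is enough to arrange the right behavior at finitely many small $\ell$ and to keep every other $\ell$ out of $\ind_\p(\alpha)$. For $\Nm\p\le x$, Lemma \ref{lem:cheb} deals with the $\ell$ up to
\[ y:=x^{1/8+10^{-5}}. \]
We cannot exclude larger $\ell$ for any one $\alpha$. However, at a typical $\p$ they affect at most $42$ independent numbers. So it suffices to find primes at which $43$ pairs satisfy the conditions at the small $\ell$ simultaneously. Such pairs can be found among any $169$.

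\subsection{Large prime factors of the index}

\begin{lem}\label{lem:large} Let $\alpha_1,\dots,\alpha_n\in K^\times$ be independent. For all but $O(x^{1-10^{-5}})$ primes with $\Nm\p\le x$, at most $42$ of the numbers $\ind_\p(\alpha_j)$ have a prime factor exceeding $y$.
\end{lem}

\begin{proof} Since $y^8>x$, at most seven primes $\ell>y$ divide $\Nm\p-1$. If $43$ of the indices have such a factor, then a single $\ell$ divides seven of them. The corresponding $\alpha_j$ lie in the subgroup of order $(\Nm\p-1)/\ell<x/y$. By Lemma \ref{lem:matthews}, this happens for $O((x/y)^{8/7})=O(x^{1-10^{-5}})$ primes.
\end{proof}

\subsection{Controlling one index out of $43$}
Only the case $m=0$ of the next proposition is needed in this section. The case $m=43$ is used in \S\ref{sec:dominant}.

\begin{prop}\label{prop:index} Let $\alpha_1,\dots,\alpha_{43}\in\Gamma$ be independent. Let $0\le m\le43$, and let $\beta_1,\dots,\beta_m\in\Gamma$ be such that every pair $\alpha_j,\beta_i$ is independent. Let $S$ be the set of primes up to a sufficiently large fixed integer $z$, and let $\mathcal P$ be an $S$-class.

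Suppose $x$ is large and $q_1,\dots,q_m$ are distinct primes in $(z,2x^c]$. Then there are
\[ \gg\frac{x}{(q_1\cdots q_m)^2\log x} \]
primes $\p\in\mathcal P$ with $\Nm\p\le x$ such that
\begin{enumerate}
\item[(a)] $q_i\mid\ind_\p(\beta_i)$ for all $i\le m$, and
\item[(b)] for some $j$, every prime factor of $\ind_\p(\alpha_j)$ belongs to $S$.
\end{enumerate}
Neither the implied constant nor the threshold for $x$ depends on the $q_i$.
\end{prop}

\begin{proof} Apply Proposition \ref{prop:kummer} to $\Gamma$ and to the groups $\langle\alpha_j\rangle$ and $\langle\alpha_j,\beta_i\rangle$. It shows that the following hold once $z$ is large. First, $\mathcal G\supseteq\prod_{\ell>z}A_\ell$, so that $K^S$ and the fields $K^{\{\ell\}}$, for $\ell>z$, are linearly disjoint over $K$. Second, for $\ell>z$,
\[ [K(\zeta_\ell,\alpha_j^{1/\ell}):K]=\ell(\ell-1),\qquad [K(\zeta_\ell,\alpha_j^{1/\ell},\beta_i^{1/\ell}):K]=\ell^2(\ell-1). \]
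We also require $z\ge4000$.

Say $\mathcal P$ is defined by the class $C_0\subseteq\Gal(M_0/K)$ and has density $\delta_0$. Let $M_1$ be the compositum of $K$ and the fields $K(\zeta_{q_i},\beta_i^{1/q_i})$. Apart from $O(1)$ primes, those in $\mathcal P$ satisfying (a) are the primes with Frobenius class $C_0\times\{1\}$ in $\Gal(M_0M_1/K)$. By Lemma \ref{lem:cheb}, the number with norm at most $x$ is
\[ \Delta\,\Li(x)+O(x^\theta\log x),\qquad\text{where}\quad \Delta=\delta_0\prod_{i\le m}\frac1{q_i(q_i-1)}\gg x^{-86c}. \]

Fix $j$ and a prime $\ell\in(z,y]$. To impose the further condition $\ell\mid\ind_\p(\alpha_j)$, we replace $M_1$ by $M_1(\zeta_\ell,\alpha_j^{1/\ell})$. This multiplies the degree by $\ell$ if $\ell$ is one of the $q_i$, and by $\ell(\ell-1)$ otherwise. The conjugacy class still has size $\#C_0$. The degree is $O(y^2x^{86c})$ and the product of the ramified primes is $O(yx^{43c})$, so Lemma \ref{lem:cheb} applies again.

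Sum over $j$ and $\ell$. The number of our primes at which some $\ind_\p(\alpha_j)$ has a prime factor in $(z,y]$ is at most
\[ 43\bigg(\sum_{\ell>z}\frac1{\ell(\ell-1)}+\sum_{i\le m}\frac1{q_i}\bigg)\Delta\,\Li(x)+O(yx^\theta\log x)\le\frac12\Delta\,\Li(x)+O(x^{0.99991}\log x), \]
since $43\cdot44/z<1/2$. Discard these primes, along with the exceptional primes of Lemma \ref{lem:large}. As $86c<10^{-5}$, at least $(\frac12+o(1))\Delta\,\Li(x)$ primes remain. At each of them, one of the $43$ indices has no prime factor exceeding $y$, and hence none exceeding $z$.
\end{proof}

\subsection{Many pairs at once}
At the small primes, we treat all pairs together by means of the following observation.

\begin{lem}\label{lem:kill} Let $\alpha_1,\dots,\alpha_n\in\Gamma$ be independent, and let $\beta_1,\dots,\beta_n\in\Gamma$. There are an integer $w$ and a homomorphism $f\colon\Gamma\to\mu$, injective on torsion, with $f(\beta_i\alpha_i^{-w})=1$ for all $i$.
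\end{lem}

\begin{proof} Choose homomorphisms $\lambda_j\colon\Gamma\to\Q$ with $\lambda_j(\alpha_i)=\delta_{ij}$. For large $w$, the matrix $(\lambda_j(\beta_i)-w\delta_{ij})$ is nonsingular. The numbers $\beta_i\alpha_i^{-w}$ are then independent, so they generate a torsion-free group $\Gamma'$. The torsion of $\Gamma$ therefore injects into $\Gamma/\Gamma'$. Since $\mu$ is divisible, the inclusion of that torsion in $\mu$ extends to $\Gamma/\Gamma'$.
\end{proof}

We use this together with the implication
\begin{equation}\label{eq:local}
\ell\nmid\ord_\p(\beta\alpha^{-w})\quad\Longrightarrow\quad v_\ell(\ord_\p(\beta))\le v_\ell(\ord_\p(\alpha)).
\end{equation}
It holds because $\beta$ and $\alpha^w$ then have the same $\ell$-primary component mod $\p$.

\begin{prop}\label{prop:special} Let $\alpha_i,\beta_i\in K^\times$ for $1\le i\le169$. Suppose that the $\alpha_i$ are independent and that no $\alpha_i$ or $\alpha_i\beta_i$ is a square in $K$. Then the primes that are special for at least one pair $\alpha_i,\beta_i$ have positive lower density.
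\end{prop}

\begin{proof} Let $\Gamma$ be generated by all the $\alpha_i$ and $\beta_i$. Choose a character $\chi$ of $\Gamma/(\Gamma\cap(K^\times)^2)$ uniformly at random. For each $i$, the probability that $\chi(\alpha_i)=-1$ and $\chi(\beta_i)=1$ is $1/2$ if $\beta_i$ is a square, and $1/4$ otherwise. Since $169/4>42$, some $\chi$ has this property for $43$ values of $i$, which we take to be $1,\dots,43$.

Take $w,f$ from Lemma \ref{lem:kill}, take $S$ as in Proposition \ref{prop:index} with $m=0$, and let $\mathcal P$ be the $S$-class of Lemma \ref{lem:prescribe}(ii). For all large $x$, Proposition \ref{prop:index} gives $\gg x/\log x$ primes $\p\in\mathcal P$ with $\Nm\p\le x$, each with an index $j\le43$ as in (b).

Fix such $\p$ and $j$. For every odd $\ell$, we have $v_\ell(\ord_\p(\beta_j))\le v_\ell(\ord_\p(\alpha_j))$. This follows from \eqref{eq:local} if $\ell\in S$, and from $\ell\nmid\ind_\p(\alpha_j)$ otherwise. For $\ell=2$ the inequality holds strictly, since $\beta_j$ is a square mod $\p$ and $\alpha_j$ is not. Hence $\ord_\p(\beta_j)\mid\ord_\p(\alpha_j^2)$. As the multiplicative group mod $\p$ is cyclic, $\p$ is special for $\alpha_j,\beta_j$.
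\end{proof}

Now let $X$ be the set of $\alpha\in K^\times$ for which there is a $\beta\in K^\times$ such that $\alpha$ and $\alpha\beta$ are nonsquares but the special primes have density zero. By Proposition \ref{prop:special}, $X$ does not contain $169$ independent elements. Theorem \ref{thm:special} follows on taking $E_K$ to be the group generated by $X$.

\section{Proof of Theorem \ref{thm:dominant}}\label{sec:dominant}
If $\alpha$ is a power of $\beta$, then $\ord_\p(\alpha)\mid\ord_\p(\beta)$ and the pair is not order-dominant. The remaining dependent pairs need only Lemma \ref{lem:prescribe}. For independent pairs, we put a large prime into the index of $\beta$ while keeping it out of the index of $\alpha$.

\subsection{Dependent pairs}\label{sec:dependent}
Suppose $\alpha,\beta$ are dependent and $\alpha\notin\langle\beta\rangle$. Put $\Gamma=\langle\alpha,\beta\rangle$. Then $\Gamma/\langle\beta\rangle$ is cyclic of finite order $m>1$, and $\alpha^m=\beta^n$ for some $n\ne0$. Let $f\colon\Gamma\to\mu$ have kernel $\langle\beta\rangle$. It is injective on torsion, and $f(\alpha)$ has order $m$.

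Apply Lemma \ref{lem:prescribe}(i) with $S$ the set of primes dividing $mn$. On the resulting class, $v_\ell(\ord_\p(\beta))=0$ and $v_\ell(\ord_\p(\alpha))=v_\ell(m)$ for $\ell\in S$. For $\ell\notin S$, the two valuations agree, because $\alpha^m=\beta^n$. Thus $\ord_\p(\alpha)=m\cdot\ord_\p(\beta)$ on a set of positive density.

\subsection{Independent pairs}

\begin{prop}\label{prop:dominant} Let $\alpha_i,\beta_i\in K^\times$ for $1\le i\le169$. Suppose that the $\alpha_i$ are independent and that each pair $\alpha_i,\beta_i$ is independent. For large $x$, uniformly for $1\le R\le x^c$, there are $\gg x/(R^{86}\log x)$ primes with $\Nm\p\le x$ such that $\ord_\p(\alpha_j)/\ord_\p(\beta_j)$ is an integer exceeding $R$ for some $j$.
\end{prop}

\begin{proof} Let $\Gamma$ be generated by all the $\alpha_i$ and $\beta_i$. Each of these numbers spans a line in $\Gamma\otimes\Q$. Color the lines red or blue, independently at random. For each $i$, the probability that the line of $\alpha_i$ is red and the line of $\beta_i$ is blue is $1/4$. So for some coloring this happens for $43$ values of $i$, say $1,\dots,43$. Then $\alpha_j,\beta_i$ are independent for all $i,j\le43$.

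Take $w,f$ from Lemma \ref{lem:kill}, take $z$ and $S$ as in Proposition \ref{prop:index} with $m=43$, and let $\mathcal P$ be the $S$-class of Lemma \ref{lem:prescribe}(i). Let $q_1,\dots,q_{43}$ be the first $43$ primes exceeding $\max\{R,z\}$. Then $q_i\ll R$, and $q_i\le2x^c$ for large $x$. Proposition \ref{prop:index} supplies $\gg x/(R^{86}\log x)$ primes $\p$, each with an index $j$ as in (b).

For these, $v_\ell(\ord_\p(\beta_j))\le v_\ell(\ord_\p(\alpha_j))$ for every $\ell$, by \eqref{eq:local} if $\ell\in S$ and by (b) otherwise. By (a) and (b), the inequality is strict at $\ell=q_j$. So the ratio of the orders is a multiple of $q_j$, and $q_j>R$.
\end{proof}

Let $X$ be the set of $\alpha\in\overline\Q^\times$ for which the last assertion of Theorem \ref{thm:dominant} fails for some $K$ and $\beta$. Suppose that $\alpha_1,\dots,\alpha_{169}\in X$ are independent, with corresponding fields $K_i$ and numbers $\beta_i$. Apply Proposition \ref{prop:dominant} in the compositum $F$ of the $K_i$, with $R=x^c$ and $x\to\infty$. For some $j$, we obtain infinitely many primes $\mathfrak P$ of $F$ at which the ratio of the orders of $\alpha_j$ and $\beta_j$ is an integer exceeding $(\Nm\mathfrak P)^c$.

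Passing to the prime of $K_j$ below $\mathfrak P$ preserves the orders and does not increase the norm. This contradicts the choice of $K_j$ and $\beta_j$. Hence $X$ generates a group $E$ of rank at most $168$. Together with \S\ref{sec:dependent}, this proves Theorem \ref{thm:dominant}.

\section{Proofs of Theorems \ref{thm:explicit} and \ref{thm:density}}\label{sec:density}
The point is that conjugate pairs in a Galois field have the same counting functions. So whatever holds for one of them holds for all.

\subsection{Numbers with many independent conjugates}
Let $F$ be the normal closure of $K$, and choose $\sigma_1,\dots,\sigma_{169}\in\Gal(F/\Q)$ so that the $\sigma_i\alpha$ are independent. The map $\mathfrak P\mapsto\sigma_i\mathfrak P$ preserves norms, and the residue fields are isomorphic by a map carrying $\alpha,\beta$ to $\sigma_i\alpha,\sigma_i\beta$.

Apply Proposition \ref{prop:special} or \ref{prop:dominant} in $F$ to the pairs $\sigma_i\alpha,\sigma_i\beta$. Each pair accounts for the same number of primes of norm at most $x$. Hence the lower bound, divided by $169$, holds for $\alpha,\beta$ itself.

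Now pass from $\mathfrak P$ to the prime of $K$ below it. This preserves the orders and the property of being special, does not increase the norm, and is at most $[F:K]$-to-one. Parts (i) and (iii) of Theorem \ref{thm:explicit} follow. Part (ii) follows from (iii), with $R=1$, and from \S\ref{sec:dependent}.

\subsection{Approaching the predicted density}
Fix $z$. The primes with $\ell^k\mid\Nm\p-1$ for some $\ell\le z$ have density tending to $0$ as $k\to\infty$. For the other primes, membership in $\mathcal S_z$ is determined by the Frobenius class in a finite extension of $K$. So $\mathcal S_z$ has a density, as claimed in the introduction.

Let $A_{\alpha,\beta}(x)$ count the special primes of norm at most $x$. Let $B_\alpha(x)$ count the primes of norm at most $x$ for which $\ind_\p(\alpha)$ has a prime factor exceeding $y$. A prime in $\mathcal S_z$ is special unless $\ind_\p(\alpha)$ has a prime factor exceeding $z$. By Lemma \ref{lem:cheb} and Proposition \ref{prop:kummer}, factors in $(z,y]$ occur for
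\[ \ll\sum_{z<\ell\le y}\left(\frac{\Li(x)}{\ell^2}+x^\theta\log x\right)\ll\frac{\Li(x)}{z}+x^{0.99991}\log x \]
primes. Letting $x\to\infty$ and then $z\to\infty$, we find that
\begin{equation}\label{eq:AB}
A_{\alpha,\beta}(x)\ge(\delta(\alpha,\beta)+o(1))\Li(x)-B_\alpha(x).
\end{equation}
On the other hand, if $\alpha_1,\dots,\alpha_n$ are independent, then Lemma \ref{lem:large} gives
\begin{equation}\label{eq:sumB}
B_{\alpha_1}(x)+\dots+B_{\alpha_n}(x)\le(42+o(1))\Li(x).
\end{equation}

If $K/\Q$ is Galois, take the $\alpha_i$ to be $r(\alpha)$ independent conjugates of $\alpha$. Every term on the left of \eqref{eq:sumB} equals $B_\alpha(x)$, and \eqref{eq:AB} gives Theorem \ref{thm:density}(i).

For (ii), suppose that for some $\beta$ the special primes for $\alpha,\beta$ have upper density less than $\delta(\alpha,\beta)-\epsilon$. Then \eqref{eq:AB} shows that $B_\alpha(x)\ge\epsilon\,\Li(x)$ for all large $x$. By \eqref{eq:sumB}, such $\alpha$ generate a group of rank at most $42/\epsilon$.

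\begin{rmk} Any fixed $\theta<1$ in Proposition \ref{prop:liu} yields Theorems \ref{thm:special}--\ref{thm:density} with different numerical constants. One takes $y=x^\eta$ with $0<\eta<1-\theta$, and applies Lemma \ref{lem:matthews} with $t\ge1/\eta$. In particular, the value $31/32$ of Cureton and Thorner, quoted in \cite{Liu}, would suffice.
\end{rmk}

\section{Proof of Theorem \ref{thm:criterion}}
We follow the idea of \cite{KP}, which is to change the parity of the valuation of $\alpha^{2k}-\beta$ at one prime while leaving the other local data alone. Here it is carried out with Hilbert symbols.

Suppose there are only finitely many special primes. Let $T$ consist of these, the infinite places, the primes above $2$, and the primes at which $\alpha$ or $\beta$ is not a unit. For large integers $k$, consider the quadratic Hilbert symbol
\[ h_v(k)=(\alpha,\alpha^{2k}-\beta)_v. \]
If $\p\notin T$, then $h_\p(k)=\leg{\alpha}{\p}^{v_\p(\alpha^{2k}-\beta)}=1$, since $\p$ is not special. By Hilbert reciprocity,
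\begin{equation}\label{eq:hilbert}
\prod_{v\in T}h_v(k)=1.
\end{equation}

If $|\alpha|_v>1$, then $\alpha^{2k}-\beta$ is a square in the completion $K_v$ for large $k$. If $|\alpha|_v<1$, it is $-\beta$ times a square. In both cases $h_v(k)$ is eventually constant, as it is for complex $v$. This covers all infinite places. Let $T'$ be the set of remaining places of $T$, other than $\q$.

At $\q$, and at each $v\in T'$, the number $\alpha$ is a unit. So $k\mapsto\alpha^{2k}$ extends continuously to $\widehat\Z=\prod_p\Z_p$. By hypothesis, $\alpha^{2\kappa}=\beta$ in $K_\q$ for some $\kappa\in\widehat\Z$. This equation depends only on $\kappa_q$ and on $\kappa$ modulo $\Nm\q-1$.

We claim that $\kappa$ can be chosen so that $\alpha^{2\kappa}\ne\beta$ in $K_v$ for all $v\in T'$. If $v\mid q$, then $v$ is odd and not special, so $\beta$ is not a unit at $v$ and there is nothing to prove. If $v\mid p$ with $p\ne q$, equality forces $2\kappa_p\log_v\alpha=\log_v\beta$. Here $\log_v\alpha\ne0$, as $\alpha$ is not a root of unity. So each such $v$ excludes at most one of the infinitely many available values of $\kappa_p$, and the claim follows.

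By continuity, there is a multiple $m$ of $\Nm\q-1$ such that $h_v(k)$, for each $v\in T'$, is constant on the large integers $k\equiv\kappa\pmod m$. By \eqref{eq:hilbert}, the same is true of
\[ h_\q(k)=(-1)^{v_\q(\alpha^{2k}-\beta)}. \]
For these $k$, we have $\alpha^{2k}/\beta=\alpha^{2(k-\kappa)}\equiv1\pmod\q$. Since $q$ is odd and unramified, taking logarithms gives
\[ v_\q(\alpha^{2k}-\beta)=v_q(k-\kappa_q)+v_\q(\log_\q\alpha). \]
The right-hand side takes both parities on arbitrarily large $k\equiv\kappa\pmod m$. This contradiction proves Theorem \ref{thm:criterion}.

\end{document}
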